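\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OO}{\mathrm{O}}

\title{Making Graphs Globally Rigid by Pinning Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensor network in generic position in the plane can be localized from its measured distances exactly when it has at least three anchors and its graph becomes globally rigid once the anchors are joined pairwise. Fekete and Jord\'an (2006) asked for a smallest such anchor set. Exact algorithms have been known only for rigid input graphs, and approximation algorithms otherwise.

We solve the problem for every graph and arbitrary nonnegative vertex costs, by a deterministic algorithm that takes $\OO(n^4)$ time on $n$ vertices. The solution has three parts. First, feasibility splits into a connectivity condition and the DM-irreducibility of an unbalanced bipartite graph. Second, the description of such bipartite graphs by forests, which B\'erczi, Iwata, Kato, and Yamaguchi used for edge augmentation, turns the latter condition into graphic matroid parity. Third, an exchange lemma shows that the connectivity condition can be disposed of greedily without loss of optimality. In every dimension above two, the problem is NP-hard even for unit costs.
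\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A \emph{realization} of a graph $G=(V,E)$ in $\RR^d$ is a map $q\colon V\to\RR^d$. It is \emph{generic} if its coordinates are algebraically independent over the rationals. The graph is \emph{globally rigid} in $\RR^d$ if, in every generic realization, the edge lengths determine all pairwise distances. The dimension is two unless stated otherwise.

Suppose that the vertices are sensors, the edges are measured distances, and the sensors in a set $P$, the \emph{anchors} or \emph{pinned vertices}, know their positions. Let $K_P$ be the complete graph on $P$. In generic position, all the sensors can be located if and only if $|P|\ge3$ and $G+K_P$ is globally rigid \cite{Eren}. We call such a set $P$ \emph{feasible}, and study the \emph{global rigidity pinning problem}.

\begin{description}
\setlength{\itemsep}{0mm}
\item[\underline{Problem (GRP)}]
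\item[Input:] A simple graph $G=(V,E)$ with $n:=|V|\ge3$, and costs $c\colon V\to\RR_{\ge0}$.
\item[Goal:] Find a feasible set $P\subseteq V$ that minimizes $c(P):=\sum_{v\in P}c(v)$.
\end{description}

Fekete and Jord\'an \cite{FJ} introduced the unit-cost problem and gave a $3$-approximation algorithm. Jord\'an \cite{Jordan} gave a constant-factor approximation for general costs. Kir\'aly and Mih\'alyk\'o \cite{KM} solved the unit-cost problem exactly when $G$ is already rigid, which yields a $2$-approximation for other graphs. To our knowledge, the complexity for general graphs has remained open, even with unit costs.

We settle it in three steps.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item Feasibility amounts to a connectivity condition and a DM-irreducibility condition.
\item The DM-irreducibility condition is handled by graphic matroid parity.
\item The connectivity condition is removed beforehand by a greedy choice of some anchors.
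\end{itemize}

\subsection{Summary of main results}
Our main result is the following.

\begin{theorem}\label{thm:main}
Problem {\rm(GRP)} can be solved deterministically in $\OO(n^4)$ time.
\end{theorem}

Costs can express anchors that are already installed, as well as sites where no anchor may be placed. The requirement $|P|\ge3$ has no bearing on polynomial solvability, since smaller sets can be tested one by one.

The starting point is an idea of B\'erczi, Iwata, Kato, and Yamaguchi \cite{BIKY}. An unbalanced bipartite graph is DM-irreducible exactly when it contains a forest of degree two on its smaller side. They use this to find a cheapest set of \emph{edges} that achieves DM-irreducibility, by intersecting a graphic matroid with a partition matroid. In our setting the edges are given, and the \emph{vertices} of the smaller side are selected, two for each unpinned sensor. The same two matroids then give an instance of weighted graphic matroid parity.

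This leaves $3$-connectivity, which imposes a further matroid constraint on the unpinned vertices. Adding a matroid constraint to matroid parity is NP-hard in general. Our main technical contribution, Lemma~\ref{lem:exchange}, shows that it is harmless here. In a smallest piece of $G$ that obstructs $3$-connectivity without obstructing DM-irreducibility, an anchor can be moved to any prescribed vertex, and hence to a cheapest one.

\medskip
Our second result shows that Theorem~\ref{thm:main} does not extend beyond the plane, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge3$, it is NP-hard to find a smallest set $P$ with $|P|\ge d+1$ such that $G+K_P$ is globally rigid in $\RR^d$.
\end{theorem}

The same construction shows that Problem (GRP) contains the feedback vertex set problem for graphs of maximum degree three. This explains the role of matroid parity, through which that problem was solved by Ueno, Kajitani, and Gotoh \cite{UKG}.

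\subsection{Related work}
Pinning for ordinary rigidity is well understood. Lov\'asz \cite{Lovasz80} solved it for frameworks in the plane by matroid parity, and Mansfield \cite{Mansfield} proved it NP-hard for frameworks in space. Fekete \cite{Fekete} reduced the generic planar case to graph matching.

The work closest to ours is \cite{FJ,Jordan}. The splitting of feasibility into two conditions (Lemma~\ref{lem:criterion}) comes from there, as does the view of one of them as a matroid parity problem. Makai \cite{Makai} proved a min-max theorem for parity in count matroids of the kind that arises. The connectivity condition on its own is a source location problem, solved by Nagamochi, Ishii, and Ito \cite{NII}. Meeting the two conditions one after the other gives only an approximation, and what we add is a way to meet them together.

The forest description of bipartite graphs with positive surplus goes back to Lov\'asz \cite{Lovasz70}. Our way of encoding a choice of representatives inside a parity instance is in the spirit of the reduction for gammoids by Tong, Lawler, and Vazirani \cite{TLV}.

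One can also pay for new edges rather than anchors. For the minimum-cost version of that problem, Jord\'an and Vill\'anyi \cite{JV} gave a $5$-approximation algorithm.

\subsection{Organization}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:reduction} expresses feasibility in terms of a sparse bipartite graph, and Section~\ref{sec:parity} optimizes over the resulting condition. Section~\ref{sec:algorithm} presents the algorithm and proves Theorem~\ref{thm:main}, assuming the exchange lemma. That lemma is proved in Section~\ref{sec:exchange}. Section~\ref{sec:higher} treats higher dimensions.

\section{Preliminaries}\label{sec:prelim}
For $Y\subseteq V$, let $N(Y)$ be the set of vertices outside $Y$ that are adjacent in $G$ to a vertex of $Y$. We call them the \emph{neighbors} of $Y$. We write $Y+v$ and $Y-v$ for adding and removing one element.

\subsection{Rigidity in the plane}
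Let $r$ be the rank function of the generic rigidity matroid in the plane. A set $F$ of edges on a vertex set $Z$ with $|Z|\ge2$ satisfies $r(F)\le2|Z|-3$, and $(Z,F)$ is \emph{rigid} if equality holds. A graph without isolated vertices is \emph{M-connected} if its edge set $F$ has no partition into nonempty sets $F_1,F_2$ with $r(F)=r(F_1)+r(F_2)$. The \emph{M-components} of a graph are its maximal M-connected subgraphs.

We use the following facts, for which see \cite[Section 3]{JJ}. The M-components partition the edge set, and the rank is additive over them. Each of them is a rigid induced subgraph, and is either a single edge or $2$-connected. Complete graphs on at least four vertices are M-connected. The M-components can be computed in $\OO(n^3)$ time \cite{BJ}.

\begin{theorem}[Hendrickson \cite{Hendrickson}, Connelly \cite{Connelly}, Jackson--Jord\'an \cite{JJ}]\label{thm:JJ}
A graph on at least four vertices is globally rigid in the plane if and only if it is $3$-connected and M-connected.
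\end{theorem}

A \emph{cluster} is the vertex set of an M-component of $G$. Let $\cH$ be the family of clusters, and give $H\in\cH$ the \emph{weight} $w(H):=2|H|-3$, which is the rank of its edge set. Additivity of the rank gives
\begin{equation}\label{eq:sparse}
\sum_{H\in\cH'}w(H)\le2\Bigl|\bigcup_{H\in\cH'}H\Bigr|-3\qquad(\emptyset\ne\cH'\subseteq\cH).
\end{equation}
In particular, two clusters share at most one vertex.

\subsection{DM-irreducible bipartite graphs}
A bipartite graph is \emph{DM-irreducible} if its Dulmage--Mendelsohn decomposition has only one nonempty part. We need only the equivalent conditions below.

\begin{lemma}[{\cite[Lemmas 3.2 and 4.2]{BIKY}}; see also \cite{Lovasz70}]\label{lem:forest}
For a bipartite graph with sides $V^+\ne\emptyset$ and $V^-$, the following are equivalent.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[\rm(a)] It is DM-irreducible and $|V^+|<|V^-|$.
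\item[\rm(b)] Every nonempty $X\subseteq V^+$ has at least $|X|+1$ neighbors.
\item[\rm(c)] It contains a forest in which every vertex of $V^+$ has degree two.
\end{itemize}
\end{lemma}

Condition (a) is tested with one maximum matching computation and one graph search.

\subsection{Graphic matroid parity}
Consider a multigraph whose edges are partitioned into pairs, called \emph{lines}, each with a real weight. A \emph{parity forest} is a set of lines whose edges form a forest.

\begin{theorem}[Iwata--Kobayashi \cite{IK}]\label{thm:IK}
In a multigraph with $\OO(n)$ nodes and edges, a maximum-weight parity forest can be found deterministically in $\OO(n^4)$ time.
\end{theorem}

The algorithm of \cite{IK}, applied over the two-element field, optimizes over \emph{parity bases}, that is, parity forests whose edges form a maximal forest. The form above follows by a standard doubling. Fix a maximal forest $F_0$, and take two disjoint copies of the instance. For each $f\in F_0$, add a line of weight zero that consists of a new edge parallel to $f$ in each copy. Every parity base restricts to a parity forest in each copy. Conversely, the edges of any parity forest extend to a maximal forest by edges of $F_0$. Doing this in both copies gives a parity base of twice the weight.

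\section{Reduction to DM-irreducibility}\label{sec:reduction}
We first describe feasibility by two conditions on the unpinned vertices. We then represent one of them by a bipartite graph of linear size.

\subsection{Feasibility criterion}
Define the \emph{surplus} of $Y\subseteq V$ by
\[
s(Y):=\sum_{H\in\cH:\ H\cap Y\ne\emptyset}w(H)\ -\ 2|Y|.
\]
This is a weighted coverage function minus a modular one, so it is submodular. For $U\subseteq V$, consider the following conditions, both of which are inherited by subsets.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[(S)] $s(Y)\ge1$ for every nonempty $Y\subseteq U$.
\item[(C)] $|N(Y)|\ge3$ for every nonempty $Y\subseteq U$.
\end{itemize}
The next lemma is essentially from \cite{FJ,Jordan}. We include a proof of the form that we need.

\begin{lemma}\label{lem:criterion}
A set $P\subseteq V$ is feasible if and only if $U:=V\setminus P$ satisfies {\rm(S)} and {\rm(C)}.
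\end{lemma}

\begin{proof}
We may assume $U\ne\emptyset$. For $Y\subseteq V$, let $E_Y$ be the set of edges in the M-components of $G$ that meet $Y$. Then $r(E_Y)=s(Y)+2|Y|$.

\medskip\noindent[``Only if'' part]~
We have $n\ge4$, so $G':=G+K_P$ is $3$-connected and M-connected by Theorem~\ref{thm:JJ}. Let $Y\subseteq U$ be nonempty. If $|N(Y)|\le2$, then $N(Y)$ separates $Y$ from some vertex of $P$ in $G'$, which is impossible.

Suppose that $s(Y)\le0$. The edges in $F:=E(G')\setminus E_Y$ avoid $Y$. Since $G'$ is rigid,
\[
2n-3\le r(E_Y)+r(F)\le2|Y|+\bigl(2|V\setminus Y|-3\bigr)=2n-3.
\]
Thus both ranks attain their bounds, which are positive. The partition $\{E_Y,F\}$ contradicts M-connectivity.

\medskip\noindent[``If'' part]~
By (C), we have $|P|\ge|N(U)|\ge3$. Take a new vertex $z$, and let $G'':=G+K_{P+z}$. If the deletion of at most two vertices disconnected $G''$, some component would avoid the clique $P+z$ and violate (C). Hence $G''$ is $3$-connected.

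Let $Z$ be the vertex set of the M-component of $G''$ that contains $K_{P+z}$, and let $Y:=V\setminus Z\subseteq U$. Each M-component of $G$ lies within one M-component of $G''$, so $E_Y$ avoids the M-component on $Z$. Therefore
\[
r(E_Y)\le\bigl(2(n+1)-3\bigr)-\bigl(2|Z|-3\bigr)=2|Y|,
\]
and (S) forces $Y=\emptyset$. As M-components are induced subgraphs, $G''$ is M-connected. It is globally rigid by Theorem~\ref{thm:JJ}.

Finally, let $q$ be a generic realization of $G+K_P$, and let $q'$ have the same edge lengths. Some isometry maps $q|_P$ to $q'|_P$. Extend $q$ generically to $z$, and let $q'(z)$ be the image of $q(z)$ under this isometry. The two realizations of $G''$ have the same edge lengths, and hence the same pairwise distances.
\end{proof}

\subsection{A sparse bipartite graph}\label{sec:bipartite}
For each cluster $H$, create a set $R_H$ of $2|H|-3$ new \emph{nodes}, and designate two vertices of $H$ as its \emph{hubs}. Join both hubs to all of $R_H$. Divide $R_H$ into one central node and $|H|-2$ pairs, one pair for each remaining vertex of $H$. Join each such vertex to its pair and to the central node.

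Let $R:=\bigcup_{H\in\cH}R_H$. For $v\in V$, let $\Gamma(v)\subseteq R$ be the set of nodes joined to $v$, and put $\Gamma(Y):=\bigcup_{v\in Y}\Gamma(v)$. Cluster $H$ accounts for at most $4w(H)$ joins. By \eqref{eq:sparse}, both $|R|$ and $\sum_v|\Gamma(v)|$ are therefore $\OO(n)$.

For $U\subseteq V$, let $B[U]$ be the bipartite graph in which $V^+$ has two copies of each $v\in U$, the other side is $V^-=R$, and both copies of $v$ are adjacent to all of $\Gamma(v)$.

\begin{lemma}\label{lem:DM}
A nonempty set $U$ satisfies {\rm(S)} if and only if $B[U]$ satisfies the conditions of Lemma~\ref{lem:forest}.
\end{lemma}

\begin{proof}
Put $s'(Y):=|\Gamma(Y)|-2|Y|$. The two copies of a vertex have the same neighbors, so condition (b) says that $s'(Y)\ge1$ for every nonempty $Y\subseteq U$. Since $s'\le s$, it implies (S).

Conversely, let $Y\subseteq U$ be a minimal nonempty set with $s'(Y)\le0$. Suppose that a cluster $H$ meets $Y$ but has no hub in $Y$. Then $|\Gamma(Y)\cap R_H|=2|Y\cap H|+1$, and so $s'(Y\setminus H)\le s'(Y)-1<0$. In particular, $Y\setminus H$ is nonempty, which contradicts minimality. Thus $Y$ contains a hub of every cluster that it meets, and $s(Y)=s'(Y)\le0$.
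\end{proof}

\section{Solving the Surplus Condition via Matroid Parity}\label{sec:parity}
In this section, we ignore (C) and prove the following.

\begin{lemma}\label{lem:optimize}
Given $V'\subseteq V$, a set $U\subseteq V'$ that satisfies {\rm(S)} and maximizes $c(U)$ can be found in $\OO(n^4)$ time.
\end{lemma}

\subsection{Forests on the nodes}
For each $v\in V$, fix an arbitrary path $T_v$ with node set $\Gamma(v)$. It has no edge if $|\Gamma(v)|\le1$. These paths have $\OO(n)$ edges in total. In a selection of their edges, repeated choices of the same pair of nodes count as parallel edges.

\begin{claim}\label{cl:paths}
A set $U$ satisfies {\rm(S)} if and only if one can select two edges of $T_v$ for each $v\in U$ so that the selected edges form a forest on $R$.
\end{claim}

\begin{proof}
We may assume $U\ne\emptyset$. Suppress the vertices of $V^+$ in the forest of Lemma~\ref{lem:forest}(c). By Lemma~\ref{lem:DM}, condition (S) then says that one can select, for each $v\in U$, two pairs of nodes from $\Gamma(v)$ so that all the pairs form a forest.

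It remains to move the pairs onto the paths. Delete a pair $\{y,z\}$ selected for $v$. Now $y$ and $z$ lie in different components of the forest. The path $T_v$ connects them, so one of its edges joins two different components. Select that edge instead, and repeat for every pair.
\end{proof}

\subsection{Reduction to graphic matroid parity}
We build a multigraph on $R$ and some further nodes. For each $v\in V'$, create two \emph{bundles} $\beta_{v,1}$ and $\beta_{v,2}$. Each bundle is a separate component that consists of parallel edges between two new nodes. As in \cite{BIKY}, the bundles represent a partition matroid with capacity two at $v$ in graphic form. The following lines \emph{belong to $v$}. Each has weight $c(v)$ and uses its own two edges.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item For each $i\in\{1,2\}$ and each edge $f$ of $T_v$, a \emph{choice line} consists of a copy of $f$ and an edge of $\beta_{v,i}$.
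\item One \emph{anchor line} consists of an edge of $\beta_{v,1}$ and an edge of $\beta_{v,2}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:optimize}]
A parity forest $M$ has at most one edge in each bundle. Hence at most two of its lines belong to $v$, and if there are two, both are choice lines. Let $U(M)$ be the set of vertices with two lines in $M$. It satisfies (S) by Claim~\ref{cl:paths}, and the weight of $M$ is at most $c(V')+c(U(M))$.

Conversely, let $U\subseteq V'$ satisfy (S). For each $v\in U$, take the choice lines of the two edges given by Claim~\ref{cl:paths}, one in each bundle. For each $v\in V'\setminus U$, take the anchor line. This is a parity forest of weight $c(V')+c(U)$.

Thus $U(M)$ is optimal whenever $M$ has maximum weight. The instance has size $\OO(n)$, so Theorem~\ref{thm:IK} gives the time bound.
\end{proof}

\section{Algorithm for the General Problem}\label{sec:algorithm}
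We now take (C) into account. We describe the algorithm in Section~\ref{sec:description}, prove that its output is optimal in Section~\ref{sec:optimality}, and bound its running time in Section~\ref{sec:time}.

\subsection{Algorithm description}\label{sec:description}
The violations of (C) that need attention are those not already excluded by (S).

\begin{definition}
A \emph{pocket} is a nonempty set $X\subseteq V$ that satisfies (S) and has $|N(X)|\le2$. It is \emph{connected} if $G[X]$ is connected.
\end{definition}

If $X$ is a pocket, then the vertex set of each component of $G[X]$ is a connected pocket. Every feasible set meets every pocket, by Lemma~\ref{lem:criterion}. The following lemma lets us decide where. Its proof is deferred to Section~\ref{sec:exchange}.

\begin{lemma}\label{lem:exchange}
Let $P_0\subseteq V$, and let $X$ be a pocket of minimum size among those disjoint from $P_0$. For every feasible set $P\supseteq P_0$ and every $x\in X\setminus P$, there is a vertex $p\in P\cap X$ such that $P-p+x$ is feasible.
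\end{lemma}

\begin{description}
\setlength{\itemsep}{.5mm}
\item[\underline{Algorithm GRP$(G,c)$}]
\item[Input:] A graph $G=(V,E)$ with $n\ge3$, and costs $c\colon V\to\RR_{\ge0}$.
\item[Output:] A feasible set of minimum cost.
\item[Step 0.] Compute the clusters and the sets $\Gamma(v)$.
\item[Step 1.] List the connected pockets in nondecreasing order of size.
\item[Step 2.] Set $P_0\leftarrow\emptyset$. For each $X$ in the list, in order, add a cheapest vertex of $X$ to $P_0$ if $X\cap P_0=\emptyset$.
\item[Step 3.] Using Lemma~\ref{lem:optimize}, find a set $U\subseteq V\setminus P_0$ that satisfies (S) and maximizes $c(U)$.
\item[Step 4.] Return $V\setminus U$.
\end{description}

\subsection{Optimality}\label{sec:optimality}
We first check that the greedy choices are safe.

\begin{claim}\label{cl:safe}
Throughout Step $2$, some optimal solution contains $P_0$.
\end{claim}

\begin{proof}
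This holds initially, since $V$ is feasible. Suppose that a cheapest vertex $x$ of $X$ is about to be added, and let $P\supseteq P_0$ be optimal. Every pocket smaller than $X$ contains a connected pocket that was processed earlier, and so meets $P_0$. Hence Lemma~\ref{lem:exchange} applies to $X$.

If $x\in P$, we are done. Otherwise, $P-p+x$ is feasible for some $p\in P\cap X$. This set contains $P_0+x$ because $p\notin P_0$, and it is optimal because $c(x)\le c(p)$.
\end{proof}

After Step 2, the set $P_0$ meets every pocket. Suppose that $U\subseteq V\setminus P_0$ satisfies (S). A nonempty subset of $U$ with at most two neighbors would be a pocket disjoint from $P_0$, so $U$ satisfies (C) as well. By Lemma~\ref{lem:criterion}, the feasible sets that contain $P_0$ are thus exactly the complements of the sets considered in Step 3. The output is a cheapest one among them, and it is optimal by Claim~\ref{cl:safe}.

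\subsection{Running time analysis}\label{sec:time}
Step 0 takes $\OO(n^3)$ time. A connected pocket $X$ is a component of $G-N(X)$. In Step 1, we therefore compute the components of $G-Z$ for every $Z$ with $|Z|\le2$, and keep those whose neighbor set is exactly $Z$. This takes $\OO(n^4)$ time.

Only $\OO(n^2)$ sets are kept. This is clear for $|Z|\le1$. For $Z=\{a,b\}$, the components of $G-Z$ adjacent to $b$ correspond to the blocks of $G-a$ that contain $b$. For fixed $a$, their number summed over all $b$ is $\OO(n)$.

Each set $X$ that is kept is tested for (S) by Lemma~\ref{lem:DM}. Since $B[X]$ has size $\OO(n)$, one test takes $\OO(n^2)$ time. Hence Step 1 takes $\OO(n^4)$ time. Step 2 takes $\OO(n^3)$ time, and Step 3 takes $\OO(n^4)$ time. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:exchange}.

\section{Moving an Anchor within a Pocket}\label{sec:exchange}
This section proves Lemma~\ref{lem:exchange}. Fix $P_0$, $X$, $P$, and $x$ as in its statement, and put
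\[
U:=V\setminus P,\qquad Q:=P\cap X,\qquad W:=X\cup N(X),\qquad U_p:=U-x+p\quad(p\in Q).
\]
By Lemma~\ref{lem:criterion}, the set $U$ satisfies (S) and (C). In particular, $Q\ne\emptyset$. By the minimality of $X$,
\begin{equation}\label{eq:minimal}
|N(X')|\ge3\qquad(\emptyset\ne X'\subsetneq X).
\end{equation}
We show that $U_p$ satisfies (S) for some $p\in Q$, and then that any such $U_p$ also satisfies (C). By Lemma~\ref{lem:criterion}, this completes the proof.

\subsection{Preserving the surplus condition}
\begin{lemma}\label{lem:keepS}
There is a vertex $p\in Q$ such that $U_p$ satisfies {\rm(S)}.
\end{lemma}

Call a cluster \emph{inner} if it meets $X$, and \emph{outer} otherwise. The proof has two cases.

\medskip
\noindent\underline{\textbf{Case 1.}~~Some inner cluster $H_0$ is not contained in $W$.}

\medskip
The cluster $H_0$ has a vertex in $X$ and a vertex outside $W$. They are nonadjacent, so $G[H_0]$ is $2$-connected. Since $N(X)$ separates them, $N(X)$ consists of two vertices of $H_0$. Every other inner cluster is contained in $W$, for otherwise it would share these two vertices with $H_0$. Thus all inner clusters lie in $H_0\cup X$.

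Let $w'$ be the total weight of the inner clusters other than $H_0$. By \eqref{eq:sparse},
\[
w'+2|H_0|-3\le2|H_0\cup X|-3,
\]
that is, $w'\le2|X\setminus H_0|$. This gives $s(X\setminus H_0)\le0$. Since $X$ satisfies (S), we obtain $X\subseteq H_0$, and then $w'=0$.

Every vertex of $X$ therefore lies in $H_0$ and in no other cluster. Interchanging $x$ with any $p\in Q$ leaves the function $s$ unchanged, so every $U_p$ satisfies (S).

\medskip
\noindent\underline{\textbf{Case 2.}~~Every inner cluster is contained in $W$.}

\medskip
The total weight of the inner clusters is at least $2|X|+1$, because $s(X)\ge1$. By \eqref{eq:sparse}, it is at most $2|W|-3\le2|X|+1$. Hence $|N(X)|=2$, and the total weight equals $2|W|-3$.

For $Z\subseteq W$, let $w_{\rm in}(Z)$ be the total weight of the inner clusters \emph{contained in} $Z$. For $Y\subseteq V$, let $w_{\rm out}(Y)$ be the total weight of the outer clusters that \emph{meet} $Y$. Define
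\[
\sigma(Z):=2|Z|-3-w_{\rm in}(Z),\qquad t(Y):=w_{\rm out}(Y)-2|Y\setminus W|.
\]
The inner clusters that meet $Y$ have total weight $2|W|-3-w_{\rm in}(W\setminus Y)$. Consequently,
\begin{equation}\label{eq:split}
s(Y)=\sigma(W\setminus Y)+t(Y)\qquad(Y\subseteq V).
\end{equation}
We record three properties of these functions.
\begin{itemize}
\setlength{\itemsep}{.5mm}
\item[(i)] $\sigma(Z)=-1$ if $|Z|=1$, and $\sigma(Z)\ge0$ if $|Z|\ge2$. The latter follows from \eqref{eq:sparse}.
\item[(ii)] $t(Y)$ depends only on $Y\setminus X$.
\item[(iii)] $t(Y)\ge s(Y\setminus W)$, since no inner cluster meets $Y\setminus W$. In particular, $t(Y)\ge0$ if $Y\subseteq W$.
\end{itemize}

Let $T$ be the set of vertices of $N(X)\cap U$ that lie in no outer cluster. The next two claims show that every violation uses a vertex of $T$, and that $Q$ is larger than $T$.

\begin{claim}\label{cl:local}
Let $p\in Q$, and let $Y\subseteq U_p$ be nonempty with $s(Y)\le0$. Then $Y\subseteq X\cup T$ and $Y\cap T\ne\emptyset$.
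\end{claim}

\begin{proof}
Note that $x\in W\setminus Y$. Suppose that $W\setminus Y=\{x\}$. Then $p\in Y$, and $Y':=Y-p+x$ is a nonempty subset of $U$ with $W\setminus Y'=\{p\}$. By \eqref{eq:split}, (i), and (ii), we have $s(Y)=s(Y')\ge1$, a contradiction.

Hence $|W\setminus Y|\ge2$, and \eqref{eq:split} and (i) give $t(Y)\le0$. The set $Y\setminus W$ is contained in $U$ and has surplus at most zero by (iii), so it is empty. Then $w_{\rm out}(Y)=t(Y)\le0$, which means that no outer cluster meets $Y$. Since $Y\setminus X\subseteq U$, we obtain $Y\subseteq X\cup T$. Finally, $Y\not\subseteq X$ because $X$ satisfies (S).
\end{proof}

\begin{claim}\label{cl:count}
$|Q|\ge|T|+1$.
\end{claim}

\begin{proof}
Every edge at a vertex of $X\cup T$ lies in an inner cluster, and hence in $W$. So the neighbors of $(X\cup T)\setminus Q$ lie in $Q\cup(N(X)\setminus T)$. The set $(X\cup T)\setminus Q$ is a subset of $U$ and contains $x$. Condition (C) gives $|Q|+2-|T|\ge3$.
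\end{proof}

Suppose now that for every $p\in Q$ there is a nonempty set $Y_p\subseteq U_p$ with $s(Y_p)\le0$. By the two claims, there are distinct $p,p'\in Q$ such that $Y_p$ and $Y_{p'}$ share a vertex of $T$. Their intersection is a nonempty subset of $U$, so $s(Y_p\cap Y_{p'})\ge1$.

Their union lies in $W$ and avoids the three disjoint sets $\{x\}$, $Q\setminus\{p,p'\}$, and $N(X)\setminus T$. By Claim~\ref{cl:count},
\[
|W\setminus(Y_p\cup Y_{p'})|\ge1+(|Q|-2)+(2-|T|)\ge2.
\]
Thus $s(Y_p\cup Y_{p'})\ge0$ by \eqref{eq:split}, (i), and (iii). Submodularity now gives
\[
0\ge s(Y_p)+s(Y_{p'})\ge s(Y_p\cap Y_{p'})+s(Y_p\cup Y_{p'})\ge1.
\]
This contradiction proves Lemma~\ref{lem:keepS}. \qed

\subsection{Preserving the connectivity condition}
\begin{lemma}\label{lem:keepC}
If $p\in Q$ and $U_p$ satisfies {\rm(S)}, then $U_p$ satisfies {\rm(C)}.
\end{lemma}

Suppose that a nonempty set $Y\subseteq U_p$ has $|N(Y)|\le2$. Then $Y$ is a pocket disjoint from $P_0$, and so $|Y|\ge|X|$. Since $U$ satisfies (C), we have $p\in Y$. Also,
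\begin{equation}\label{eq:outside}
Q-p+x\subseteq X\setminus Y.
\end{equation}

\begin{claim}\label{cl:far}
Some vertex $b\in N(X)$ lies outside $Y\cup N(Y)$.
\end{claim}

\begin{proof}
Suppose that $N(X)\subseteq Y\cup N(Y)$. The set $X\setminus(Y\cup N(Y))$ is a proper subset of $X$, and all its neighbors lie in $N(Y)$. It is empty by \eqref{eq:minimal}, so $X\setminus Y\subseteq N(Y)$.

Consider $D:=(X\cup Y)\setminus Q$, which is a subset of $U$ and contains $x$. Its neighbors lie in $Q\cup(N(Y)\setminus X)$. By \eqref{eq:outside},
\[
|N(D)|\le|X\setminus Y|+|N(Y)\setminus X|=|N(Y)|\le2.
\]
This contradicts (C) for $U$.
\end{proof}

The set $X\cap Y$ contains $p$ but not $x$, so it has at least three neighbors by \eqref{eq:minimal}. They all lie in $(N(Y)\cap X)\cup(N(X)-b)$. It follows that $N(Y)$ consists of two vertices of $X$, and that $N(X)=\{a,b\}$ for some $a\ne b$.

Let $Y_0:=Y\setminus(X+a)\subseteq U$. This set avoids $W$, so it has no neighbor in $X$. As $N(Y)\subseteq X$, all its neighbors lie in $Y\setminus X$, and only $a$ can be one. Condition (C) for $U$ forces $Y_0=\emptyset$. Hence $Y\subseteq(X+a)\setminus N(Y)$, and
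\[
|Y|\le|X|+1-2<|X|.
\]
This contradiction proves Lemma~\ref{lem:keepC}, and with it Lemma~\ref{lem:exchange}. \qed

\section{Higher Dimensions}\label{sec:higher}
We relate pinning in $\RR^d$ to feedback vertex sets, and deduce Theorem~\ref{thm:hard}.

\subsection{Pinning and induced forests}
The rigidity matroid in $\RR^d$ has rank $dk-\binom{d+1}{2}$ on the complete graph with $k\ge d+1$ vertices, and a graph on these vertices is \emph{rigid} if its edge set attains this rank. A \emph{$1$-extension} deletes an edge $up$ and adds a new vertex adjacent to $u$, $p$, and $d-1$ other vertices. We use two known results.

\begin{theorem}\label{thm:dim}
Let $G$ be globally rigid in $\RR^d$, with at least $d+2$ vertices.
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[\rm(a)] {\rm(Hendrickson \cite{Hendrickson})} $G$ is $(d+1)$-connected, and remains rigid after the deletion of any edge.
\item[\rm(b)] {\rm(Connelly \cite{Connelly}, Gortler--Healy--Thurston \cite{GHT})} Every $1$-extension of $G$ is globally rigid in $\RR^d$.
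\end{itemize}
\end{theorem}

Let $d\ge2$, and let $G_0$ be a simple graph with at least three edges and maximum degree at most $d+1$. Subdivide each edge once to obtain $G_1$. Form $G$ by attaching new pendant vertices until every vertex of $G_1$ has degree $d+1$. The set $L$ of these new vertices has size at least $3(d-1)\ge d+1$.

\begin{lemma}\label{lem:fvs}
For $|P|\ge d+1$, the graph $G+K_P$ is globally rigid in $\RR^d$ if and only if $L\subseteq P$ and $G_1-P$ is a forest.
\end{lemma}

\begin{proof}
{[``Only if'' part]}~
By Theorem~\ref{thm:dim}(a), no vertex of $G+K_P$ has degree one, so $L\subseteq P$. Suppose that $G_1-P$ has a cycle with vertex set $Y$. At most $(d+1)|Y|-|Y|=d|Y|$ edges meet $Y$. After one of them is deleted, the rank is at most
\[
d|Y|-1+d(n-|Y|)-\tbinom{d+1}{2}<dn-\tbinom{d+1}{2},
\]
contrary to Theorem~\ref{thm:dim}(a).

\medskip\noindent[``If'' part]~
Consider any graph whose vertex set is partitioned into a clique $P$ of size at least $d+1$ and a set $U$. A \emph{private neighbor} of $u\in U$ is a vertex of $P$ whose only neighbor in $U$ is $u$. We show by induction on $|U|$ that the graph is globally rigid if
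\begin{itemize}
\setlength{\itemsep}{0mm}
\item $U$ induces a forest, and all vertices of $U$ have degree $d+1$; and
\item every edge of this forest has an end with a private neighbor.
\end{itemize}
This applies to $G+K_P$, since every subdividing vertex has a neighbor in $L$.

If the forest has no edge, each vertex of $U$ is determined by its distances to $d+1$ vertices of the clique. Otherwise, let $v$ be a leaf of the forest and $u$ its neighbor there. Then $v$ has exactly $d$ neighbors in $P$, and $u$ has at most $d$. One of the two has a private neighbor, so some $p\in P$ is adjacent to $v$ but not to $u$.

Delete $v$ and add the edge $up$. The degrees of the remaining vertices of $U$ do not change. Their private neighbors stay private, because $p$ was adjacent to $v$ and so was not one of them. The new graph is globally rigid by induction, and has at least $d+2$ vertices. The original graph is a $1$-extension of it, so Theorem~\ref{thm:dim}(b) applies.
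\end{proof}

\subsection{Proof of the hardness (Theorem~\ref{thm:hard})}
Subdivision does not change the minimum size of a feedback vertex set. By Lemma~\ref{lem:fvs}, the minimum number of anchors for $G$ is therefore $|L|$ plus the minimum size of a feedback vertex set of $G_0$. Computing the latter is NP-hard for graphs of maximum degree four \cite{Speckenmeyer}, and these graphs are allowed as $G_0$ whenever $d\ge3$. \qed

\medskip
For $d=2$, the same lemma embeds the feedback vertex set problem for graphs of maximum degree three into Problem (GRP), as stated in Section~\ref{sec:intro}.

\begin{thebibliography}{99}
\setlength{\itemsep}{0mm}
\bibitem{BIKY} K.~B\'erczi, S.~Iwata, J.~Kato, and Y.~Yamaguchi: Making bipartite graphs DM-irreducible. arXiv:1612.08828, 2016.
\bibitem{BJ} A.~R.~Berg and T.~Jord\'an: Algorithms for graph rigidity and scene analysis. \emph{Proc.\ ESA 2003}, LNCS 2832, 78--89.
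\bibitem{Connelly} R.~Connelly: Generic global rigidity. \emph{Discrete Comput.\ Geom.} 33 (2005), 549--563.
\bibitem{Eren} T.~Eren, D.~K.~Goldenberg, W.~Whiteley, Y.~R.~Yang, A.~S.~Morse, B.~D.~O.~Anderson, and P.~N.~Belhumeur: Rigidity, computation, and randomization in network localization. \emph{Proc.\ IEEE INFOCOM 2004}.
\bibitem{Fekete} Z.~Fekete: Source location with rigidity and tree packing requirements. \emph{Oper.\ Res.\ Lett.} 34 (2006), 607--612.
\bibitem{FJ} Z.~Fekete and T.~Jord\'an: Uniquely localizable networks with few anchors. \emph{Proc.\ ALGOSENSORS 2006}, LNCS 4240, 176--183.
\bibitem{GHT} S.~J.~Gortler, A.~D.~Healy, and D.~P.~Thurston: Characterizing generic global rigidity. \emph{Amer.\ J.\ Math.} 132 (2010), 897--939.
\bibitem{Hendrickson} B.~Hendrickson: Conditions for unique graph realizations. \emph{SIAM J.\ Comput.} 21 (1992), 65--84.
\bibitem{IK} S.~Iwata and Y.~Kobayashi: A weighted linear matroid parity algorithm. \emph{SIAM J.\ Comput.} 51 (2022); arXiv:1905.13371.
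\bibitem{JJ} B.~Jackson and T.~Jord\'an: Connected rigidity matroids and unique realizations of graphs. \emph{J.\ Combin.\ Theory Ser.\ B} 94 (2005), 1--29.
\bibitem{Jordan} T.~Jord\'an: Rigid and globally rigid graphs with pinned vertices. In \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc.\ Math.\ Stud.\ 20, 2010, 151--172.
\bibitem{JV} T.~Jord\'an and S.~Vill\'anyi: Globally linked pairs and cheapest globally rigid supergraphs. arXiv:2401.09568, 2024.
\bibitem{KM} Cs.~Kir\'aly and A.~Mih\'alyk\'o: Globally rigid augmentation of rigid graphs. \emph{SIAM J.\ Discrete Math.} 36 (2022), 2473--2496.
\bibitem{Lovasz70} L.~Lov\'asz: A generalization of K\H{o}nig's theorem. \emph{Acta Math.\ Acad.\ Sci.\ Hungar.} 21 (1970), 443--446.
\bibitem{Lovasz80} L.~Lov\'asz: Matroid matching and some applications. \emph{J.\ Combin.\ Theory Ser.\ B} 28 (1980), 208--236.
\bibitem{Makai} M.~Makai: Matroid matching with Dilworth truncation. \emph{Discrete Math.} 308 (2008), 1394--1404.
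\bibitem{Mansfield} A.~Mansfield: On the computational complexity of a rigidity problem. \emph{IMA J.\ Appl.\ Math.} 27 (1981), 423--429.
\bibitem{NII} H.~Nagamochi, T.~Ishii, and H.~Ito: Minimum cost source location problem with vertex-connectivity requirements in digraphs. \emph{Inform.\ Process.\ Lett.} 80 (2001), 287--293.
\bibitem{Speckenmeyer} E.~Speckenmeyer: \emph{Untersuchungen zum Feedback Vertex Set Problem in ungerichteten Graphen}. Ph.D.\ thesis, Universit\"at Paderborn, 1983.
\bibitem{TLV} P.~Tong, E.~L.~Lawler, and V.~V.~Vazirani: Solving the weighted parity problem for gammoids by reduction to graphic matching. In \emph{Progress in Combinatorial Optimization}, Academic Press, 1984, 363--374.
\bibitem{UKG} S.~Ueno, Y.~Kajitani, and S.~Gotoh: On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three. \emph{Discrete Math.} 72 (1988), 355--360.
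\end{thebibliography}

\end{document}
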